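\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{assum}[theor]{Assumption}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{exa}[theor]{Example}
\newtheorem{rem}[theor]{Remark}
\DeclareMathOperator{\MV}{MV}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\cont}{cont}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\area}{Area}
\DeclareMathOperator{\Hom}{Hom}
\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\C{\mathbb C}
\def\X{\mathcal X}\def\cC{\mathcal C}\def\D{\mathcal D}
\def\cR{\mathcal R}\def\cH{\mathcal H}
\def\bA{\mathbf A}\def\bB{\mathbf B}\def\by{\mathbf y}\def\bt{\mathbf t}

\begin{document}
\title{On the Singular Locus of a Projection of a Complete Intersection with Arbitrary Supports}
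\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the sum of the $\delta$-invariants of a plane projection of a generic complete intersection curve whose equations have arbitrary, possibly different, supports, in any number of variables. We also find the contribution of the points added when the image is closed, which proves a formula conjectured by Voorhaar. Both results extend to projections onto hypersurfaces in tori of any dimension, where they determine the tropical fan of the double locus.
\end{abstract}
\tableofcontents

\section{Introduction}

Let $f_0,\dots,f_n$ be generic Laurent polynomials with supports $A_0,\dots,A_n\subset\Z^n\oplus\Z^k$, and project their common zero set to $(\C^*)^k$. Apart from degenerate cases, the closure $\X$ of the image is a hypersurface, usually singular in codimension one. The classical double point formula does not compute its singular locus: the map is not proper, and on toric compactifications it acquires complicated singularities. We first recall what is known.

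The Newton polytope of $\X$ was found by Esterov and Khovanskii \cite{EK}. Esterov \cite{E} studied the tropical fans of multisingularity strata of codimension two under versality assumptions on the support.

For $k=2$ and $A_0=\dots=A_n$, Voorhaar \cite[Theorem 3.8]{V} expressed the sum of the $\delta$-invariants of the curve $\X$ through volumes and lattice indices. She asked for the contribution of the \emph{punctures}, the points of $\X$ that are not in the image. She conjectured a formula for the rest of the sum \cite[Problem 5.3 and Conjecture 5.6]{V}, and proved it under assumptions that make the punctures smooth.

Different supports were considered by Statnik \cite{St} and by Esterov, Statnik and Voorhaar \cite{ESV}. For $n=1$ and $k=2$, the latter paper classifies the singularities of $\X$ and finds the $\delta$-invariants of the punctures. It also describes the orders of contact at infinity of projected curves, under an additional assumption on the faces of the supports, and deduces the total $\delta$-invariant for $n=1$, $k=2$. Related results on projections of surfaces in a three-dimensional torus are in \cite{EVY}.

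Our result places no restriction on the supports or the dimensions.

\begin{theor}
Let $k\ge2$, and let $A_0,\dots,A_n$ be any supports for which $\X$ is a hypersurface. After the reduction in Remark \ref{reduce}, the following holds.
\begin{enumerate}
\item If $k=2$, the sum of the $\delta$-invariants of $\X$ is given by formula \eqref{main1}, and the contribution of the punctures by \eqref{main2}. In particular, Conjecture 5.6 of \cite{V} is true.
\item For every $k$, formula \eqref{main1} gives the intersection numbers of the double locus of $\X$ with all generic complete intersection surfaces. These numbers determine the tropical fan of the double locus.
\end{enumerate}
\end{theor}

\begin{rem}
The proof gives all orders of contact between the Puiseux roots of the projected curve, both at infinity and at the punctures. We do not classify the singularities lying in the image itself. Whenever they are nodes, the formulas count them.
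\end{rem}

In \cite{V} and \cite{ESV}, orders of contact are read off from the supports cut to a common depth below a facet, one facet at a time. For general supports, both features have to be given up.

\begin{exa}[different equations need different depths]\label{ex1}
Take generic equations with the monomials $\{1,y,x_1^2x_2\}$, $\{t,x_1^2\}$ and $\{1,x_1,x_2\}$. The projection to the $(y,t)$-plane is $y=c_0+c_1t+c_2t^{3/2}$. The two Puiseux roots at $t=0$ are separated by the monomial $x_1$, which has order $1/2$. Yet their order of contact is $3/2$, because the third equation affects $y$ only after a delay.
\end{exa}

\begin{exa}[different facets interact]\label{ex2}
Take generic equations with the monomials $\{1,y,xt^2\}$ and $\{t,x,x^2t\}$. As $t\to0$, there is a branch with $x\sim t$ and a branch with $x\sim t^{-1}$. Their projections meet at $t=0$ for all values of the coefficients.
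\end{exa}

\noindent{\bf Methodology and structure of the paper.}
As in \cite{E,V,ESV}, an Euler characteristic count reduces the problem to orders of contact between branches. To find them, we differentiate the Puiseux roots of the projection with respect to the coefficients of the equations. These derivatives recover the monomials of the root upstairs. This is a form of the classical fact that the gradient of a resultant recovers the common root \cite{GKZ}; the same duality underlies \cite{DFS}. The order of each derivative is a combinatorial quantity, which gives a \emph{level} for each term of the system. We show that two Puiseux roots separate exactly at the first level where their leading terms differ.

Section \ref{s2} collects the results we quote. The main theorem is stated in Section \ref{s3} and proved in Section \ref{s4}. Section \ref{s5} treats Voorhaar's conjecture and the tropical fan of the double locus.

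\section{Preliminaries}\label{s2}

\subsection{Generic Complete Intersections}

The mixed volume $\MV$ of finite sets is that of their convex hulls, normalized to be $1$ on unit simplices. The mixed volume of the empty collection is $1$. For a covector $\gamma$, we write $A^\gamma$ for the subset of $A$ on which $\gamma$ is \emph{minimal}, and $f^\gamma$ for the corresponding truncation of a polynomial $f$ supported at $A$.

\begin{theor}[\cite{B,K1,K2}]\label{bkk}
Let $M$ be a lattice of rank $d$, and let $g_i$ be generic polynomials with supports $C_i\subset M$.
\begin{enumerate}
\item The system $g_1=\dots=g_d=0$ has $\MV(C_1,\dots,C_d)$ roots in the torus, all simple.
\item The system $g_1=\dots=g_{d-1}=0$ defines a smooth curve with Euler characteristic $-\sum_i\MV(C_1,\dots,C_{d-1},C_i)$. Its closure in a suitable smooth complete toric variety is smooth and transversal to the orbits. The closure meets the orbit of a primitive covector $\gamma$ at the roots of the truncated system. Their number is $\MV(C_1^\gamma,\dots,C_{d-1}^\gamma)$, computed in $M\cap\gamma^\perp$.
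\end{enumerate}
\end{theor}

We call the points added to the curve in part 2 its \emph{ends}.

\subsection{Transversals and Mixed Fiber Polytopes}

An \emph{independent transversal} of a family of finite sets of vectors is a linearly independent family with one vector from each set.

\begin{theor}[\cite{R}]\label{rado}
An independent transversal exists if and only if, for every $l$, any $l$ of the sets span a space of dimension at least $l$.
\end{theor}

For $d$ sets containing $0$ in a lattice of rank $d$, this condition is also Minkowski's criterion for positivity of the mixed volume.

\begin{theor}[\cite{EK}]\label{ek}
Let $f_0,\dots,f_n$ be generic, with supports $A_i\subset\Z^n\oplus\Z^k$. Let $P$ be the Newton polytope of the direct image of the cycle $\{f_0=\dots=f_n=0\}$ in $(\C^*)^k$. Then
$$\MV(P,Q_1,\dots,Q_{k-1})=\MV(A_0,\dots,A_n,Q_1,\dots,Q_{k-1})$$
for all finite $Q_j\subset\Z^k$. These equalities determine $P$ up to a shift.
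\end{theor}

The polytope $P$ is called the \emph{mixed fiber polytope} of the supports.

\subsection{Orders of Contact and the $\delta$-Invariant}

Let $K$ be the field of formal Puiseux series in $s$ over $\C$. Let $\val$ be its valuation, and $\mathfrak m$ the set of series of positive valuation. Consider a reduced curve germ in the $(s,y)$-plane whose branches meet the line $s=0$ with finite multiplicities $m_1,\dots,m_l$. It has $d=\sum m_j$ Puiseux roots $y_1,\dots,y_d\in K$, and
\begin{equation}\label{delta}
2\delta=\sum_{p\ne q}\val(y_p-y_q)-\sum_j(m_j-1),
\end{equation}
where the first sum is over ordered pairs. Indeed, this sum equals $\mu+d-1$ by Teissier's lemma \cite[II.1.2]{T}, where $\mu$ is the Milnor number, and $2\delta=\mu+l-1$ by \cite[Theorem 10.5]{M}.

\section{The Main Result}\label{s3}

\subsection{Dramatis Person\ae}
\begin{itemize}
\item[--] $\pi\colon T=(\C^*)^n\times(\C^*)^k\to T_0=(\C^*)^k$, the projection, with $n\ge1$, $k\ge2$;
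\item[--] $M\supset M_0$, the character lattices of $T$ and $T_0$, and $x^u$, the monomial of $u\in M$;
\item[--] $\bar M=M/M_0\simeq\Z^n$; a bar always denotes the image modulo $M_0$;
\item[--] $\bA=(A_0,\dots,A_n)$, finite subsets of $M$, and $f_i=\sum_{a\in A_i}c_{i,a}x^a$, generic polynomials; the pairs $\alpha=(i,a)$ with $a\in A_i$ are called \emph{terms};
\item[--] $\tilde\X=\{f_0=\dots=f_n=0\}$, and $\X\subset T_0$, the closure of $\pi(\tilde\X)$;
\item[--] $P$, the mixed fiber polytope of $\bA$;
\item[--] $\bB=(B_1,\dots,B_{k-2})$, finite subsets of $M_0$, and $h_j$, generic polynomials supported at $B_j$;
\item[--] $S=\{h_1=\dots=h_{k-2}=0\}\subset T_0$, a smooth surface;
\item[--] $\tilde\cC=\tilde\X\cap\pi^{-1}(S)$ and $\cC=\X\cap S$.
\end{itemize}
For $k=2$, the tuple $\bB$ is empty, $S=T_0$, and $\cC=\X$ is the plane projection.

\subsection{Statement of the Problem}

We want to express the numbers
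$$\D=\sum_{o\in\cC}\delta(\cC,o),\qquad \D^\circ=\sum_{o\in\pi(\tilde\cC)}\delta(\cC,o)$$
in terms of the supports. For $E\subset\{0,\dots,n\}$, put $\dim E=\dim\sum_{i\in E}\bar A_i$.

\begin{assum}\label{ess}
Every proper subset $E$ satisfies $\dim E\ge|E|$, and the difference sets $\bar A_i-\bar A_i$ together generate $\bar M$.
\end{assum}

\begin{rem}\label{reduce}
This is no loss of generality, by the usual passage to an essential subcollection \cite{S}. If $\dim E\le|E|-2$ for some $E$, the equations indexed by $E$ already force $\dim\X\le k-2$. Otherwise, take a minimal nonempty $E$ with $\dim E=|E|-1$, and keep only these equations. Shift their supports to contain $0$, and replace $M$ by the lattice generated by $M_0$ and these supports. The new system satisfies Assumption \ref{ess}.

In the quotient of the old lattice by the span of the new one, any $l$ of the discarded supports span at least $l$ dimensions. Their mixed volume is therefore positive. By Theorem \ref{bkk}, any prescribed root of the new system lifts to a root of the old one if the discarded equations are generic. Hence $\X$, $\D$ and $\D^\circ$ are unchanged. If $|E|=1$, then $\X$ is smooth and there is nothing to compute.
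\end{rem}

We impose Assumption \ref{ess} from now on. The variety of pairs (system, root) is irreducible. By Theorem \ref{rado}, the differential of $(f_1,\dots,f_n)$ along the fibers of $\pi$ is invertible at its general point. So $\pi$ contracts no component of $\tilde\X$, and $\X$ is a hypersurface, possibly empty.

The \emph{double locus} of $\X$ is the cycle $\Sigma=\sum_Z\delta_Z[Z]$. Here $Z$ runs over the $(k-2)$-dimensional components of the singular locus, and $\delta_Z$ is the $\delta$-invariant of a transversal slice at a general point of $Z$. By Bertini's theorem, $\cC$ is reduced, and its singular points are transversal intersections of $S$ with the components $Z$ at general points. Thus $\D=\Sigma\cdot S$.

\subsection{Statement of the Main Result}

A \emph{ray} is a primitive covector $\gamma\colon M\to\Z$ such that
$$V(\gamma)=\MV(A_0^\gamma,\dots,A_n^\gamma,B_1^\gamma,\dots,B_{k-2}^\gamma)>0.$$
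The rays form a finite set $\cR$, and $\tilde\cC$ has $V(\gamma)$ ends with ray $\gamma$. A ray is \emph{horizontal} if it vanishes on $M_0$. Let $\cH\subset\cR$ be the set of horizontal rays.

\begin{defin}\label{level}
Fix a ray $\gamma$ and base points $a_i^0\in A_i^\gamma$.
\begin{itemize}
\item[--] The \emph{depth} of a term is $\ell_i(a)=\gamma(a-a_i^0)\ge0$.
\item[--] The \emph{delay} of the $i$-th equation is
$$w_i=\min\Big\{\sum_{j\ne i}\ell_j(a_j)\ \Big|\ a_j\in A_j,\ (\bar a_j-\bar a_j^0)_{j\ne i}\text{ linearly independent}\Big\}.$$
It is finite by Theorem \ref{rado}. It does not depend on the base points, by multilinearity of the determinant. Put $w=\min_iw_i$.
\item[--] If $\gamma\notin\cH$, define $m=m(\gamma)>0$ by $\gamma(M_0)=m\Z$, and put $I(\gamma)=\varnothing$. If $\gamma\in\cH$, put $m=m(\gamma)=w$, and let $I(\gamma)$ be the smallest set $I$ with $\dim\sum_{i\in I}\bar A_i^\gamma=|I|-2$.
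\item[--] The \emph{core} of $\gamma$ is $\Phi=\{(i,a)\mid i\in I(\gamma),\ a\in A_i^\gamma\}$. Let $\varepsilon$ be its indicator function.
\item[--] The \emph{level} of a term is
$$\rho_\gamma(i,a)=\frac{w_i-w+\ell_i(a)}{m}+\varepsilon(i,a).$$
\end{itemize}
\end{defin}

For real $r\ge0$, let $F_r$ consist of the core and all terms of level at most $r$. Let $I_r$ be the set of indices $i$ occurring in $F_r$. Let $L_r\subset M$ be generated by $M_0$ and the differences $a-a'$ with $(i,a),(i,a')\in F_r$. Write $\bar L_r^{\rm sat}$ for the saturation of $\bar L_r$ in $\bar M$, and $\ind\bar L_r=[\bar L_r^{\rm sat}:\bar L_r]$. Put
$$
N_\gamma(r)=\begin{cases}
\ind\bar L_r\cdot\MV(\bar A_i^\gamma\mid i\notin I_r),&\text{if }F_r\ne\Phi,\\
m\cdot\ind\bar L_r\cdot\MV(\bar A_i^\gamma\mid i\notin I_r),&\text{if }F_r=\Phi.
\end{cases}
$$
The mixed volume is taken in $\bar M/\bar L_r^{\rm sat}$ in the first case, and in $(\bar M\cap\gamma^\perp)/\bar L_r^{\rm sat}$ in the second. The second case occurs only for horizontal rays. Lemmas \ref{hor} and \ref{rank} show that $I(\gamma)$ exists, that $m>0$, and that these lattices have the right ranks.

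\begin{defin}
We write $\gamma\sim_r\gamma'$ if the following conditions hold: the covectors $\gamma/m(\gamma)$ and $\gamma'/m(\gamma')$ agree on $M_0$; the cores coincide; and $\rho_\gamma(\alpha)=\rho_{\gamma'}(\alpha)$ whenever one of these two levels is at most $r$. Put
$$\iota_\gamma(r)=\sum_{\gamma'\in\cR,\ \gamma'\sim_r\gamma}N_{\gamma'}(r),\qquad
\psi(\gamma)=m(\gamma)\int_0^\infty\big(\iota_\gamma(r)-1\big)\,dr.$$
\end{defin}

The step function $\iota_\gamma$ equals $1$ for large $r$, so the integral is a finite sum.

\begin{theor}\label{main}
Let $\bA$ satisfy Assumption \ref{ess}, and let $\bB$ be arbitrary. For generic coefficients,
\begin{equation}\label{main1}
2\D=\MV(P,P,\bB)-\sum_{i=0}^n\MV(\bA,\bB,A_i)+\sum_{\gamma\in\cH}V(\gamma)-\sum_{\gamma\in\cR\setminus\cH}V(\gamma)\psi(\gamma),
\end{equation}
\begin{equation}\label{main2}
2(\D-\D^\circ)=\sum_{\gamma\in\cH}V(\gamma)\big(\psi(\gamma)-m(\gamma)+1\big).
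\end{equation}
\end{theor}

\begin{exa}
In Example \ref{ex1}, with coordinates $(x_1,x_2,y,t)$, the rays are
$$(1,0,0,2),\quad(0,1,0,0),\quad(0,0,1,0),\quad(-1,-1,-3,-2),$$
with $V=1,1,3,1$. The first ray has $m=2$ and delays $(0,2,2)$. The terms $1,y$ of $f_0$ have level $0$, the term $x_1$ of $f_2$ has level $3/2$, and the others have level $1$. Thus $\iota=2$ on $[0,3/2)$, and $\psi=3$. The second ray is horizontal, and the last two have $\psi=0$. Formula \eqref{main1} gives $2\D=6-4+1-3=0$, as it should for a cubic whose cusp lies outside the torus.

In Example \ref{ex2}, the term $xt^2$ has level $3$ for the ray $(1,0,1)$ and level $1$ for $(-1,0,1)$. These rays are equivalent exactly for $r<1$, and each has $\psi=1$. We get $2\D=8-6+0-2=0$. Indeed, $x$ is a regular function of $y$ and $t$ on this curve.
\end{exa}

\section{Proof of the Main Result}\label{s4}

Subsection \ref{ss1} establishes the combinatorial properties of levels. Subsection \ref{ss2} introduces local coordinates and locates the punctures. The orders of contact are computed in Subsection \ref{ss3} and summed in Subsection \ref{ss4}.

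Our assertions are constructible conditions on the coefficients, defined over $\Q$. So we may assume that \emph{all coefficients of the $f_i$ and $h_j$ are algebraically independent over $\Q$}. Complete them to a transcendence basis of $\C$. For each term $\alpha$, the partial derivative $\partial/\partial c_\alpha$ then extends to a derivation $\partial_\alpha$ of $\C$. We let it act on $K$ coefficientwise; it does not decrease $\val$. For a point $p$ of a torus and a derivation $\partial$, we write $\partial\log p$ for the linear function determined by $u\mapsto\partial(p^u)/p^u$.

\subsection{Delays and Levels}\label{ss1}

Fix an end $b$ of $\tilde\cC$ with ray $\gamma$. Divide each $f_i$ by $x^{a_i^0}$, and each $h_j$ by the monomial of a base point in $B_j^\gamma$. A monomial $\tau$ of $\gamma$-degree $1$ is a local parameter at $b$. Along the curve,
$$x^u=z_b^u\,\tau^{\gamma(u)}(1+O(\tau)),$$
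where $z_b\in T$ is a root of the truncated system with $\tau(z_b)=1$. The logarithmic differential of $f_i$ along the curve is
$$J_i=\sum_{a\in A_i}c_{i,a}x^{a-a_i^0}\,(a-a_i^0)\in M\otimes\C[[\tau]].$$
Define $H_j\in M_0\otimes\C[[\tau]]$ from $h_j$ in the same way. Since the root is simple, \emph{the values $J_i(b)$ and $H_j(b)$ form a basis of $\gamma^\perp\subset M\otimes\C$}. Put
$$v_i=\bar J_i(b),\qquad\Lambda_i=(-1)^i\det(\bar J_l)_{l\ne i},\qquad\text{so that}\quad\sum_i\Lambda_i\bar J_i=0.$$
We write $\ord$ for the order in $\tau$. A \emph{circuit} is a minimal linearly dependent family.

\begin{lemma}\label{gen}
\begin{enumerate}
\item We have $\ord\Lambda_i=w_i$.
\item The vectors $(v_i)_{i\in E}$ are independent if and only if the sets $(\bar A_i^\gamma-\bar a_i^0)_{i\in E}$ have an independent transversal. If the vectors form a circuit, they span the same space as these sets.
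\item If $\gamma\notin\cH$, the $v_i$ span $\bar M\otimes\C$, and $w=0$. If $\gamma\in\cH$, they span the hyperplane $\gamma^\perp\subset\bar M\otimes\C$, and $w>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $n+k-1$ truncated equations express the coefficients at the base points through the other coefficients and the $n+k-1$ free coordinates of $z_b$. By counting transcendence degrees, the latter quantities are algebraically independent. Hence so are the numbers $\xi_{i,a}=c_{i,a}z_b^{a-a_i^0}$ for $a\ne a_i^0$.

Expand $\Lambda_i$ multilinearly. The nonzero summands correspond to the choices $(a_j)_{j\ne i}$ allowed in the definition of $w_i$. The leading term of a summand is a nonzero integer times $\prod_j\xi_{j,a_j}\tau^{\ell_j(a_j)}$. Different choices give different monomials in the $\xi$'s, so these leading terms cannot cancel. This proves part 1.

The same expansion of $\bigwedge_{i\in E}v_i$ gives the first claim of part 2. For a circuit, Theorem \ref{rado} then shows that the sets span at most $|E|-1$ dimensions, which gives the second claim. Part 3 follows by projecting the basis $J_i(b),H_j(b)$ to $\bar M\otimes\C$ and using part 1.
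\end{proof}

\begin{lemma}\label{hor}
Let $\gamma\in\cH$. The set $I=I(\gamma)$ exists, and consists of the indices that occur in linear relations among the $v_i$. Put $\kappa=\max_{i\in I}w_i/m$.
\begin{enumerate}
\item The least positive depth of a term $(i,a)$ with $i\in I$ equals $m$.
\item Terms in the core have level at most $\kappa$. All other terms have level at least $\kappa$, with equality if $i\in I$ and $\ell_i(a)=m$.
\end{enumerate}
\end{lemma}

\begin{proof}
The relations among $v_0,\dots,v_n$ form a plane $W\subset\C^{n+1}$. Let $I$ be the set of coordinates that do not vanish identically on $W$. The vectors $(v_i)_{i\in I}$ span $|I|-2$ dimensions, and each belongs to a circuit. So $\dim\sum_{i\in I}\bar A_i^\gamma=|I|-2$ by Lemma \ref{gen}(2). Any index set with this property supports a plane of relations, and hence contains $I$.

Call a pair $\{j,l\}$ \emph{free} if the $j$-th and $l$-th coordinates form a basis of $W^*$. Equivalently, the other $n-1$ vectors $v_i$ form a basis of $\gamma^\perp$. The union of the free pairs is $I$. Let $d_j$ be the least positive depth in $A_j$, with $d_j=\infty$ if there is none. We claim that
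\begin{equation}\label{free}
\begin{aligned}
w_i&=\min\{d_j\mid\{i,j\}\text{ is free}\}&&\text{for }i\in I,\\
w_i&\ge\min\{d_j+d_l\mid\{j,l\}\text{ is free}\}&&\text{for }i\notin I.
\end{aligned}
\end{equation}
Take an optimal choice $(a_j)_{j\ne i}$. The $v_j$ with $\ell_j(a_j)=0$ are independent by Lemma \ref{gen}(2). Complete them by other vectors $v_l$ to a basis of $\gamma^\perp$, avoiding $v_i$ if $i\in I$. The two omitted indices form a free pair, and each omitted $j\ne i$ has $\ell_j(a_j)\ge d_j$. This gives both lower bounds. Conversely, let $\{i,j\}$ be free and $d_j<\infty$. Take an independent transversal of the faces with indices other than $i,j$, and add a point of $A_j$ of depth $d_j$. This shows $w_i\le d_j$.

By \eqref{free}, $m=\min_{j\in I}d_j$, which is part 1. If $\{j,l\}$ is free and $i\in I$, then one of $\{i,j\}$ and $\{i,l\}$ is free. Hence $\max(d_j,d_l)\ge\kappa m$, and $d_j+d_l\ge(\kappa+1)m$. By \eqref{free} again, every term outside the core satisfies $w_i+\ell_i(a)\ge d_j+d_l$ for some free pair. So its level is at least $\kappa$. Finally, a term with $i\in I$ and depth $0$ or $m$ has level $w_i/m\le\kappa$.
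\end{proof}

In particular, for a horizontal ray, $F_r=\Phi$ exactly when $r<\kappa$, and $F_0=\Phi$.

\begin{lemma}\label{rank}
The rank of $\bar L_r$ is $|I_r|-2$ if $F_r=\Phi$, and $|I_r|-1$ otherwise. In both cases, $L_r\cap\gamma^\perp$ has rank $|I_r|+k-2$.
\end{lemma}

\begin{proof}
If $F_r=\Phi$, this follows from the definition of $I(\gamma)$. Let $F_r\ne\Phi$. Using Lemma \ref{hor} in the horizontal case, we have
$$F_r=\{(i,a)\mid w_i-w+\ell_i(a)\le mr\},\qquad\gamma(L_r)\ne0.$$
If $\gamma\notin\cH$, the vectors $(v_i)_{i\in I_r}$ span at least $|I_r|-1$ dimensions of $\bar L_r\otimes\C$. If $\gamma\in\cH$, they span at least $|I_r|-2$ dimensions inside $\gamma^\perp$, and $\bar L_r\not\subset\gamma^\perp$. So the rank is at least $|I_r|-1$.

For the upper bound, work over $\Q(\xi)((\tau))$ with the vectors
$$U_j=\sum_{a\ne a_j^0}\xi_{j,a}\tau^{\ell_j(a)}(\bar a-\bar a_j^0).$$
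Choose $j_0$ with $w_{j_0}=w$; then $j_0\in I_r$. By the proof of Lemma \ref{gen}, there is a relation $\sum\mu_jU_j=0$ with $\mu_{j_0}=1$ and $\ord\mu_j=w_j-w$. For $(i,a)\in F_r$ with $a\ne a_i^0$, differentiate it with respect to $\xi_{i,a}$:
$$\mu_i\tau^{\ell_i(a)}(\bar a-\bar a_i^0)=-\sum_{j\ne j_0}\frac{\partial\mu_j}{\partial\xi_{i,a}}\,U_j.$$
The left side has order at most $mr$. The summands with $j\notin I_r$ have order at least $w_j-w>mr$. Therefore $\bar a-\bar a_i^0$ is the leading coefficient of a vector in the span of the $U_j$ with $j\in I_r\setminus\{j_0\}$. Vectors with independent leading coefficients are independent, so the rank is at most $|I_r|-1$. The last claim follows from $\gamma(L_r)\ne0$.
\end{proof}

By the definition of levels and Lemma \ref{hor}(1), for every term we have
\begin{equation}\label{mono}
\rho_\gamma(i,a_i^0)\le\rho_\gamma(i,a).
\end{equation}
Below, $m'$, $\ell_i'$ and $w_i'$ refer to a second ray $\gamma'$.

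\begin{lemma}\label{equiv}
If $\gamma\sim_r\gamma'$, the two rays have the same $F_r$, $I_r$ and $L_r$. Moreover, $A_i^\gamma=A_i^{\gamma'}$ for $i\in I_r$, and $\gamma/m=\gamma'/m'$ on $L_r$.
\end{lemma}

\begin{proof}
The first claim is immediate. For $i\in I(\gamma)$, the face $A_i^\gamma$ is determined by the core. For the other $i\in I_r$, it is the set on which $\rho_\gamma(i,\cdot)$ takes its minimum, and this minimum is at most $r$. This proves the second claim. If $(i,a)\in F_r\setminus\Phi$, then by \eqref{mono} the levels of both $(i,a)$ and $(i,a_i^0)$ agree for the two rays. Subtracting them gives $\ell_i(a)/m=\ell_i'(a)/m'$.
\end{proof}

\subsection{Local Coordinates and Punctures}\label{ss2}

Choose a smooth projective toric variety $Y\supset T_0$. We require its fan to refine the normal fans of the Newton polytopes of $\X$ and of the $h_j$, and to contain the ray spanned by $\gamma|_{M_0}$ for every $\gamma\in\cR\setminus\cH$. Denote closures in $Y$ by a subscript. By Bertini's theorem, $S_Y$ is smooth and transversal to the orbits, and $\cC_Y=\X_Y\cap S_Y$ as schemes. Let $\hat\cC$ be the smooth completion of $\tilde\cC$. The projection extends to a surjection $\hat\cC\to\cC_Y$. We call the image of an end its \emph{center}.

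The center $o$ of a horizontal end lies in $S$. The center of a non-horizontal end lies in the orbit of the primitive covector $\nu=(\gamma/m)|_{M_0}$. In both cases, $\gamma/m$ restricted to $M_0$ and the span of the $H_j(b)$ depend only on $o$.

For an end $b$, put $\Theta=\sum_i\Lambda_iJ_i\in M_0\otimes\C[[\tau]]$. It has order $w$, and its leading coefficient is a nontrivial combination of the $J_i(b)$. This coefficient and the $H_j(b)$ therefore span a hyperplane in $M_0\otimes\C$. For a non-horizontal end, this hyperplane is $\nu^\perp$.

For each center $o$, choose $\bt\in M_0$ outside the hyperplanes of all ends with this center. Then choose $\by\in M_0$ so that the $H_j(b)$ together with $\by,\bt$ form a basis of $M_0\otimes\C$. In the non-horizontal case, make these choices with $\nu(\bt)=1$ and $\nu(\by)=0$. Put $t=x^\bt$, $y=x^\by$ and $t_0=t(o)$; thus $t_0=0$ in the non-horizontal case. Then $t-t_0$ and $y-y(o)$ are local coordinates on $S_Y$ at $o$, and $y(o)\ne0$.

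\begin{lemma}\label{coord}
\begin{enumerate}
\item The function $t-t_0$ has order $m$ at $b$.
\item Modulo $H_1,\dots,H_{k-2},\bt$, we have $\by\equiv\sum_i\lambda_iJ_i$ with $\ord\lambda_i=w_i-w$. This remains true if the summands defining the $J_i$ and $H_j$ are multiplied by arbitrary Puiseux series with leading term $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $H=(H_1,\dots,H_{k-2})$. By the choice of $\bt$, the determinant $\det(\Theta,H,\bt)$ has order $w$.

Part 1 is clear if $\gamma\notin\cH$. Let $\gamma\in\cH$. The covectors
$$u\mapsto\tau\tfrac{d}{d\tau}\log x^u\qquad\text{and}\qquad u\mapsto\det(J_0,\dots,J_n,H,u)$$
both annihilate all $J_i$ and $H_j$, and both are nonzero at $b$. So they differ by a unit of $\C[[\tau]]$. By Laplace expansion, the second takes the value $\pm\det(\Theta,H,\bt)$ at $\bt$. Hence $\tau\frac{d}{d\tau}\log t$ has order $w=m$, and so does $t-t_0$.

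For part 2, Cramer's rule allows us to take
$$\lambda_i=\Lambda_i\,\frac{\det(\by,H,\bt)}{\det(\Theta,H,\bt)}.$$
The determinant in the numerator has order $0$. The leading terms of $\Lambda_i$, $\Theta$ and $H_j$ were computed from the leading terms of the summands alone, which gives the last claim.
\end{proof}

\begin{lemma}\label{punct}
Let $b$ be a horizontal end with center $o$.
\begin{enumerate}
\item We have $\partial_\alpha\log o\ne0$ if and only if $\alpha\in\Phi$. The point $o$ determines both $\Phi$ and the restriction of $z_b$ to $L_0$.
\item The point $o$ does not belong to $\pi(\tilde\cC)$. Thus the punctures are exactly the centers of horizontal ends.
\end{enumerate}
\end{lemma}

\begin{proof}
For $u\in M_0\otimes\C$, write $u\equiv\sum_i\beta_i(u)J_i(b)$ modulo the $H_j(b)$. As $u$ varies, $\beta(u)$ runs over all relations among the $v_i$. Applying $\partial_{(i,a)}$ to the truncated equations at $z_b$, we get
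\begin{equation}\label{dcenter}
(\partial_{(i,a)}\log o)(u)=\begin{cases}-\beta_i(u)\,z_b^{a-a_i^0},&a\in A_i^\gamma,\\ 0,&a\notin A_i^\gamma.\end{cases}
\end{equation}
With Lemma \ref{hor}, this identifies the core. Ratios of these expressions give $z_b^{a-a'}$ for $(i,a),(i,a')\in\Phi$. This proves part 1.

Suppose that $o=\pi(x)$ with $x\in\tilde\cC$. Let $J_i(x)$ be the logarithmic differentials of the $f_i$ at $x$. Their $n+1$ images in $\bar M\otimes\C$ are dependent, so $u=\sum\mu_iJ_i(x)$ lies in $M_0\otimes\C$ for some $\mu\ne0$. Differentiating the equations at $x$ gives
$$(\partial_{(i,a)}\log o)(u)=-\mu_i\,x^{a-a_i^0}\qquad\text{for all }a\in A_i.$$
Comparison with \eqref{dcenter} shows that $\beta(u)\ne0$, and that $A_i=A_i^\gamma$ whenever $\beta_i(u)\ne0$. The support of $\beta(u)$ contains the index set $E$ of a circuit. Since the $v_i$ span $n-1$ dimensions, $|E|\le n$. By Lemma \ref{gen}(2), $\dim\sum_{i\in E}\bar A_i=|E|-1$. This contradicts Assumption \ref{ess}.
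\end{proof}

\subsection{Orders of Contact at Infinity and at the Punctures}\label{ss3}

By Lemma \ref{coord}(1), an end has exactly $m$ Puiseux parametrizations $p\in\tilde\cC(K)$ with $t(p)=t_0+s$. We call them its \emph{sheets}. A sheet has leading terms
\begin{equation}\label{lead}
p^u\in z^u s^{\gamma(u)/m}(1+\mathfrak m),\qquad u\in M,
\end{equation}
where $z\in T$ is a root of the $\gamma$-truncated system. The ray and the point $z$ determine the sheet. For two sheets with the same center, put
$$\cont(p,q)=\val\big(y(p)-y(q)\big).$$

\begin{prop}\label{contact}
Let $p,q$ be sheets with the same center and with rays $\gamma,\gamma'$, and let $r\ge0$. Then $\cont(p,q)>r$ if and only if $\gamma\sim_r\gamma'$ and the series $p^u,q^u$ have the same leading term for every $u\in L_r$.
\end{prop}

\begin{proof}
Since the centers coincide, so do the covectors $\gamma/m$ and $\gamma'/m'$ on $M_0$, and the leading terms of $p^u$ and $q^u$ for $u\in M_0$. By Lemma \ref{punct}(1), the cores coincide too, as do the leading terms for $u=a-a'$ with $(i,a),(i,a')\in\Phi$.

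\smallskip\noindent\emph{Necessity.} For $\alpha=(i,a)$, consider the derivation
$$\nabla_\alpha=\partial_\alpha-(\partial_\alpha t_0)\frac{d}{ds}$$
of $K$. It kills $t(p)=t(q)=t_0+s$, and all coefficients of the equations except $c_\alpha$. By Lemma \ref{punct}(1), it decreases $\val$ by at most $\varepsilon(\alpha)$.

Apply $\nabla_\alpha$ to the equations at $p$. We find that $\nabla_\alpha\log p$ takes the value $-p^{a-a_i^0}$ on $J_i$, and vanishes on the other $J_l$, on the $H_j$ and on $\bt$. By Lemma \ref{coord}(2),
\begin{equation}\label{gauss}
G_\alpha(p):=-\frac{\nabla_\alpha y(p)}{y(p)}=\lambda_i\,p^{a-a_i^0},\qquad \val G_\alpha(p)=\rho_\gamma(\alpha)-\varepsilon(\alpha).
\end{equation}
The same holds for $q$ and $\gamma'$.

Suppose that $\cont(p,q)>r$. The difference $G_\alpha(q)-G_\alpha(p)$ is the logarithmic derivative of $y(p)/y(q)$, so its valuation exceeds $r-\varepsilon(\alpha)$. If one of $\rho_\gamma(\alpha)$ and $\rho_{\gamma'}(\alpha)$ is at most $r$, then by \eqref{gauss} the series $G_\alpha(p)$ and $G_\alpha(q)$ have the same leading term. Hence $\gamma\sim_r\gamma'$. For $(i,a)\in F_r\setminus\Phi$, this conclusion applies to both $(i,a)$ and $(i,a_i^0)$, by \eqref{mono}. The ratio $G_{(i,a)}/G_{(i,a_i^0)}$ equals $p^{a-a_i^0}$ at $p$ and $q^{a-a_i^0}$ at $q$. So the leading terms agree on all generators of $L_r$.

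\smallskip\noindent\emph{Sufficiency.} By Lemma \ref{equiv}, we may use the same base points for both rays when $i\in I_r$. The map $u\mapsto\log(q^u/p^u)$ is a homomorphism $L_r\to\mathfrak m$. Since $\mathfrak m$ is divisible, it extends to a homomorphism $\eta\colon M\to\mathfrak m$. We extend $\eta$ linearly to $M\otimes K$. Note that $\eta(\bt)=0$ and $\cont(p,q)=\val\eta(\by)$.

Define $\tilde q\in T(K)$ by $\tilde q^u=p^ue^{\eta(u)}$. It agrees with $q$ on $L_r$, and has the same leading terms as $p$ on all of $M$. In the sums defining $J_i$ and $H_j$ at $p$, multiply each summand with exponent $u$ by $(e^{\eta(u)}-1)/\eta(u)\in1+\mathfrak m$; this factor is $1$ if $\eta(u)=0$. Call the results $\tilde J_i$ and $\tilde H_j$. Then
$$\eta(\tilde J_i)=f_i(\tilde q)-f_i(p)=f_i(\tilde q),\qquad\eta(\tilde H_j)=h_j(\tilde q)=h_j(q)=0.$$
By Lemma \ref{coord}(2),
$$\eta(\by)=\sum_i\tilde\lambda_if_i(\tilde q),\qquad\val\tilde\lambda_i=\omega_i:=\frac{w_i-w}{m}.$$
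It remains to show that $\omega_i+\val f_i(\tilde q)>r$ for all $i$.

If $i\notin I_r$, then $\omega_i>r$ and $\val f_i(\tilde q)\ge0$. Let $i\in I_r$. In $f_i(\tilde q)=f_i(\tilde q)-f_i(q)$, the terms from $F_r$ cancel. A remaining term $(i,a)\notin F_r$ has valuation $\ell_i(a)/m$ at $\tilde q$, and $\ell_i'(a)/m'$ at $q$. For the first valuation, $\omega_i+\ell_i(a)/m=\rho_\gamma(i,a)>r$. For the second there are two cases.
\begin{itemize}
\item[--] If $\rho_\gamma(i,a_i^0)\le r$, then $\omega_i$ is the same for both rays. Hence $\omega_i+\ell_i'(a)/m'=\rho_{\gamma'}(i,a)>r$.
\item[--] Otherwise $(i,a_i^0)\in\Phi$ by \eqref{mono}, and $\omega_i+1>r$. Also $\ell_i'(a)\ge m'$ by Lemma \ref{hor}(1). Hence again $\omega_i+\ell_i'(a)/m'>r$.\qedhere
\end{itemize}
\end{proof}

\begin{prop}\label{count}
Let $p$ be a sheet with ray $\gamma$, and let $\gamma'\sim_r\gamma$. Exactly $N_{\gamma'}(r)$ sheets $q$ with ray $\gamma'$ have the same center as $p$ and satisfy $\cont(p,q)>r$. Here $q=p$ is allowed. Consequently,
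\begin{equation}\label{sum}
\sum_{q\ne p}\cont(p,q)=\psi(\gamma)/m,
\end{equation}
where $q$ runs over the sheets with the same center as $p$.
\end{prop}

\begin{proof}
Let $z$ be the leading coefficient of $p$. By Lemma \ref{rank}, the restriction of $z$ to $L_r\cap\gamma^\perp$ is a simple root of the square system formed by the $f_i^\gamma$ with $i\in I_r$ and the $h_j^\gamma$. This restriction is thus algebraic over the coefficients of that system. So \emph{the coefficients of the $f_i$ with $i\notin I_r$ are generic with respect to it}. By Lemma \ref{equiv}, the square system is the same for $\gamma'$.

\smallskip\noindent\emph{Case $F_r=\Phi$.} Here $L_r\subset M\cap\gamma'^\perp$. By Proposition \ref{contact}, we must count the sheets of those ends $b'$ with ray $\gamma'$ for which $z_{b'}=z$ on $L_r$. The extensions of $z|_{L_r}$ to $M\cap\gamma'^\perp$ form $\ind\bar L_r$ cosets of a torus with character lattice $(\bar M\cap\gamma'^\perp)/\bar L_r^{\rm sat}$. On each coset, Theorem \ref{bkk} counts the roots of the remaining equations $f_i^{\gamma'}$, $i\notin I_r$. Each end has $m'$ sheets, so the total is $N_{\gamma'}(r)$.

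\smallskip\noindent\emph{Case $F_r\ne\Phi$.} Any point of $\tilde\cC(K)$ of the form \eqref{lead} with the given center satisfies $t-t_0\in\sigma(z)s+s\mathfrak m$, where $\sigma$ is as follows. If $\gamma\notin\cH$, then $\sigma(z)=z^\bt$. If $\gamma\in\cH$, the functions $f_i^\gamma$ for $i\in I(\gamma)$ and the $h_j$ are local coordinates on $\Hom(L_0,\C^*)$ at $z|_{L_0}$. Expand $t$ in these coordinates. Using $f_i=h_j=0$ and Lemma \ref{hor}(1), we get
$$\sigma(z)=-t_0\sum_{i\in I(\gamma)}\beta_i(\bt)\sum_{a:\ \ell_i(a)=m}c_{i,a}z^{a-a_i^0}.$$
The numbers $\beta_i(\bt)$ from the proof of Lemma \ref{punct} depend only on $z|_{L_0}$. The terms in this sum belong to $F_r$, by Lemma \ref{hor}(2). In both situations, $\sigma(z)$ depends only on $z|_{L_r}$. By Lemma \ref{equiv}, it is given by the same expression for $\gamma'$.

A root $z'$ of the $\gamma'$-truncated system over the given center is the leading coefficient of a sheet exactly when $\sigma(z')=1$. This holds automatically if $z'=z$ on $L_r$. By Proposition \ref{contact}, the required sheets therefore correspond to the extensions $z'\in T$ of $z|_{L_r}$ that satisfy $f_i^{\gamma'}(z')=0$ for $i\notin I_r$.

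The one-parameter subgroup $\gamma'$ preserves these equations. Moving $z|_{L_r}$ by this subgroup, we may assume it is algebraic over its restriction to $L_r\cap\gamma^\perp$. Its extensions form $\ind\bar L_r$ cosets of a torus with character lattice $\bar M/\bar L_r^{\rm sat}$. Theorem \ref{bkk} again gives $N_{\gamma'}(r)$.

\smallskip
In total, $\iota_\gamma(r)-1$ sheets $q\ne p$ satisfy $\cont(p,q)>r$. Integration over $r$ gives \eqref{sum}.
\end{proof}

\subsection{The Euler Characteristic Count}\label{ss4}

\begin{proof}[Proof of Theorem \ref{main}]
We first check that $\hat\cC$ is the normalization of $\cC_Y$. Every component of $\tilde\cC$ has an end, so none is contracted, by Lemma \ref{coord}(1). For large $r$ we have $L_r=M$. Thus Proposition \ref{contact} shows that different sheets give different Puiseux roots. Since every component of $\cC_Y$ meets $Y\setminus T_0$, the map $\hat\cC\to\cC_Y$ is birational.

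Applied with all $B_j$ equal to the standard simplex, this also shows that $\tilde\X\to\X$ is birational. So $P$ is the Newton polytope of $\X$.

All branches of $\cC_Y$ through the center of an end come from ends. This is clear outside $S$, and follows from Lemma \ref{punct}(2) inside $S$. By \eqref{delta} and \eqref{sum},
\begin{equation}\label{local}
2\delta(\cC_Y,o)=\sum_{b\text{ with center }o}\big(\psi(\gamma_b)-m(\gamma_b)+1\big),
\end{equation}
where $\gamma_b$ is the ray of $b$. Summing over the punctures gives \eqref{main2}.

The adjunction formula on the smooth projective surface $S_Y$ reads
$$2\sum_{o\in\cC_Y}\delta(\cC_Y,o)=\cC_Y^2+K_{S_Y}\cdot\cC_Y+\chi(\hat\cC).$$
The canonical class $K_{S_Y}$ is the sum of the classes defined by the $B_j$, minus the toric boundary. A non-horizontal end meets the boundary with multiplicity $m$. Together with Theorem \ref{bkk}, this gives
\begin{align*}
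\cC_Y^2&=\MV(P,P,\bB),\\
K_{S_Y}\cdot\cC_Y&=\sum_j\MV(P,\bB,B_j)-\sum_{\gamma\in\cR\setminus\cH}m(\gamma)V(\gamma),\\
\chi(\hat\cC)&=-\sum_i\MV(\bA,\bB,A_i)-\sum_j\MV(\bA,\bB,B_j)+\sum_{\gamma\in\cR}V(\gamma).
\end{align*}
The two sums over $j$ cancel, by Theorem \ref{ek}. By \eqref{local}, the points outside $S$ contribute
$$\sum_{\gamma\in\cR\setminus\cH}V(\gamma)\big(\psi(\gamma)-m(\gamma)+1\big)$$
to the left side of the adjunction formula. Subtracting this contribution gives \eqref{main1}.
\end{proof}

\section{Further Discussion}\label{s5}

\subsection{Equal Supports and Voorhaar's Conjecture}

Let $k=2$ and $A_0=\dots=A_n=A$. Suppose that the convex hull $\Delta$ of $A$ has full dimension and that $\bar A-\bar A$ generates $\bar M$. The rays are the primitive inner normals of the facets $\Gamma\subset\Delta$, and $V(\gamma)=\vol(\Gamma)$. All volumes are lattice volumes.

For a facet $\Gamma$, take the points of $A$ of depth at most $d$. Their differences generate a sublattice of $\bar M$; let $j_d=j_d(\Gamma)$ be its index in its saturation. Let $R=R(\Gamma)$ be the least positive depth of a point of $A$.

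\begin{cor}\label{conj}
In this setting,
\begin{align*}
2\D^\circ={}&\area(P)-(n+1)\vol(\Delta)-\sum_{\Gamma\text{ non-horizontal}}\vol(\Gamma)\sum_{d\ge0}(j_d-1)\\
&+\sum_{\Gamma\text{ horizontal}}\vol(\Gamma)\Big(2R-j_0R^2-\sum_{d\ge R}(j_d-1)\Big).
\end{align*}
In particular, Conjecture 5.6 of \cite{V} holds.
\end{cor}

\begin{proof}
By symmetry, all delays are equal and $I_r=\{0,\dots,n\}$. By Lemma \ref{equiv}, different rays are never equivalent.

For a non-horizontal facet, $\iota_\gamma(r)=j_{\lfloor mr\rfloor}$, so $\psi=\sum_{d\ge0}(j_d-1)$. Thus \eqref{main1} becomes Theorem 3.8 of \cite{V}.

For a horizontal facet, $m=R$ by Lemma \ref{hor}. We have $\iota_\gamma(r)=Rj_0$ for $r<1$, and $\iota_\gamma(r)=j_{\lfloor Rr\rfloor}$ for $r\ge1$. Hence
$$\psi=R(Rj_0-1)+\sum_{d\ge R}(j_d-1).$$
Subtracting \eqref{main2} from \eqref{main1} gives the formula.

The indices $i_r^\Gamma$ of \cite{V} are $j_{r-1}$ for non-horizontal facets and $j_{R+r-1}$ for horizontal ones. The conjecture assumes that $j_0=1$ for every horizontal facet \cite[Assumption 5.4]{V}. Then $i_1^\Gamma=j_R=R$, so $2R-j_0R^2=2i_1^\Gamma-(i_1^\Gamma)^2$. This gives the conjectured expression.
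\end{proof}

The corollary itself does not need the assumption $j_0=1$.

\subsection{On the Singularities at the Punctures and at Infinity}

Propositions \ref{contact} and \ref{count} give every individual order of contact. For $k=2$ and centers at infinity, these data form the ultratropicalization of $\cC$ in the sense of \cite{ESV}.

They also give the characteristic exponents of each branch. The leading coefficients of the sheets of one end are $u\mapsto\zeta^{\gamma(u)}z^u$ with $\zeta^m=1$. By Proposition \ref{contact}, the characteristic exponents with respect to $t-t_0$ are the values of $r$ at which $\gcd\big(m,\gamma(L_r)\big)$ drops.

\begin{exa}
Let $y-y_0$ and $t-t_0$ be generic polynomials in one variable $x$. Suppose their supports $E_0,E_1\subset\Z_{>0}$ have minima $d_0\le d_1$, and $\gcd(E_0\cup E_1)=1$. The horizontal ray of the end $x=0$ has delays $(d_1,d_0)$ and $m=d_0$. The term $x^{d_i+j}$ of the $i$-th equation has level $(d_1+j)/d_0$. Let $g_j$ be the greatest common divisor of $\bigcup_i\big(E_i\cap[d_i,d_i+j]\big)$. Formula \eqref{local} gives
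$$2\delta=(d_0-1)(d_1-1)+\sum_{j\ge0}(g_j-1).$$
This recovers the formula for sparse curve singularities in \cite[Theorem 1.1]{ESV}.
\end{exa}

\subsection{The Tropical Fan of the Double Locus}

\begin{cor}\label{trop}
The values of \eqref{main1} for all $\bB$ determine the weighted tropical fan of $\Sigma$.
\end{cor}

\begin{proof}
Take any smooth projective fan that has a subfan supported on the tropical fan of $\Sigma$. The weight of a $(k-2)$-dimensional cone is the intersection number of the closure of $\Sigma$ with the $k-2$ toric divisors of its rays \cite[\S6.7]{MS}. Write each of these divisors as a difference of two very ample ones, and expand. For very ample divisors with polytopes $B_1,\dots,B_{k-2}$, the intersection number is $\Sigma\cdot S=\D$. So every weight is an alternating sum of the numbers $\D$ given by \eqref{main1}. Two tropical fans with the same numbers have the same weights on a common refinement.
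\end{proof}

We mention two cases covered by Corollary \ref{trop}. If $T_0$ is the torus of coefficients of $n+1$ polynomials in $n$ variables, then $\X$ is their sparse resultant hypersurface. So the corollary determines the tropical fan of its double locus, with no versality assumption on the supports.

In the tropical problem of \cite[\S5.2]{V}, the coefficients of a curve are generic polynomials in a parameter. Regarding the parameter as a third coordinate of $T_0$ gives the case $k=3$. The tropical limits of the singular points, counted with their $\delta$-invariants, are then read off from the weighted rays of the tropical fan of $\Sigma$ along which the parameter tends to infinity.

\end{document}
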